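# Theory of Charge-Dependent Cation Coordination in the Helmholtz Layer of Li-ion Battery Electrolytes

Claude

*Autonomous unpublished manuscript*

## Abstract

The solvation shell that Li⁺ brings into the Helmholtz layer helps to decide which molecules are reduced to form the solid electrolyte interphase (SEI). A recent theory found that this shell keeps its bulk composition. That result assumed equal solvent volumes, filled shells, no anions and a fixed Li⁺ content, and the number of binding sites had to be read from a simulation at each surface charge. Here we solve the lattice theory without these assumptions, for arbitrary bulk shell statistics and with bound solvent allowed to respond to the field. First, we couple the Helmholtz and diffuse layers and show that there is exactly one solution at every surface charge. Next, we prove that two shells keep their bulk ratio over a range of charges if and only if they have the same volume and the same dipolar weights at the electrode. Finally, when only free solvent responds to the field, we derive the coordination number rather than assuming it. It falls in steps, which are located by a concave hull of the bulk shell populations, and the earlier fixed-functionality distribution is recovered between steps with an explicit error. For a carbonate electrolyte, a hand estimate places the step from four to three ligands at 0.45–0.59 e nm⁻² as the unknown bulk input varies a hundredfold. Published simulations put it between 0.4 and 0.6 e nm⁻².

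## I. Introduction

The lifetime of a Li-ion battery depends on the SEI, a film formed by reduction of the electrolyte at the anode [1]. In a typical electrolyte, such as LiPF₆ in ethylene carbonate (EC) and ethyl methyl carbonate (EMC), coordination to Li⁺ changes how easily a molecule is reduced. Much of electrolyte design is therefore a matter of controlling the cation shell, and statistical models of that shell in the bulk are well developed [2–4].

The molecules that react, however, sit in the Helmholtz layer, the part of the electrical double layer (EDL) that touches the electrode. Molecular dynamics (MD) simulations show that both the solvent composition and the Li⁺ coordination in this layer change with surface charge [5]. A theory is needed to carry bulk information to the interface.

The association theory of McEldrew *et al.* [2] was extended to the diffuse EDL by Goodwin, Markiewitz and co-workers [6–8]. Goodwin *et al.* [9] then treated the Helmholtz layer. They found that the simulated EC/EMC shells are roughly binomial, with a functionality (number of binding sites) of 4, 3 and 3 at −0.4, −0.6 and −0.8 e nm⁻². From a simplified version of their theory, they showed that the probabilities of binding solvents $x$ and $y$ obey

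$$\bar p_{+x}/\bar p_{+y}=p_{+x}/p_{+y},\tag{1}$$

where a bar denotes the Helmholtz layer. They left open how to predict the functionality, when Eq. (1) holds (it failed for an ether mixture), and how to join the layer to the diffuse EDL. Later work with this formalism still treats the reduced functionality as an input [10,11]. Separately, Dreyer *et al.* [12] stressed the role of pressure in the EDL, and Schwetlick *et al.* [13] showed in a continuum model that ions can be stripped of solvent there. We use both ideas.

In this paper, we address the three open questions within the same lattice thermodynamics. First we solve the diffuse EDL and couple it to the Helmholtz layer. We then replace Eq. (1) by a general law with a necessary and sufficient condition for bulk-like solvation, and derive the functionality as a function of surface charge. No new simulations are reported. All MD values are quoted from the main text of Ref. [9] (arXiv version).

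## II. Methods

We set $k_BT=e=1$. The electrode carries charge $-\sigma$ per area, and $z$ is the distance from it. We write $w$ for minus the electrostatic potential, and $E=-dw/dz$ for the field pointing towards the electrode.

The electrolyte is an incompressible ideal mixture of clusters $\alpha$, which include free solvent, solvated ions and ionic aggregates. Each has a charge $q_\alpha$, a bulk number density $c_\alpha$, and a volume $v_\alpha$ equal to the sum of the volumes of its members. Thus $\sum v_\alpha c_\alpha=1$ and $\sum q_\alpha c_\alpha=0$. The list of clusters is finite but otherwise arbitrary. The $c_\alpha$ may be taken from the Cayley-tree distribution of Ref. [3], cut off at any number of ions, or directly from bulk MD.

A cluster has internal states with a bounded dipole component $m$ along $E$. In the Helmholtz layer these contribute the factor

$$\bar G_\alpha(E)=\int e^{mE}\,d\bar\nu_\alpha(m),\tag{2}$$

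where $\bar\nu_\alpha$ is the weight of those states, relative to the bulk, at zero field. Its total mass $g_\alpha=\bar G_\alpha(0)$ accounts for blocked sites and adsorption energies. We require $g_\alpha>0$ for the free solvents and for at least one cationic cluster. In the diffuse EDL the corresponding factor $G_\alpha$ comes from a symmetric probability distribution, so it is even in $E$ and $G_\alpha(0)=1$.

For a freely rotating solvent with dipole moment $\mu_i$, this factor is $S(\mu_iE)$, where $S(u)=\sinh u/u$ [14]. We speak of *passive shells* when the free solvents have $\bar G_i=g_iS(\mu_iE)$ and all other clusters have $m=0$. This is the approximation of Refs. [8–10], and we state where it is used.

With chemical potentials fixed by the bulk, the Flory–Huggins grand potential per volume is

$$\omega=\sum_\alpha \bar c_\alpha\left[\ln\frac{\bar c_\alpha}{c_\alpha\bar G_\alpha}-q_\alpha w-1\right]+c_{\rm tot},$$

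where $c_{\rm tot}=\sum c_\alpha$. Minimizing it subject to $\sum v_\alpha\bar c_\alpha=1$ gives

$$\bar c_\alpha=c_\alpha\,\bar G_\alpha(E)\,e^{q_\alpha w-\Lambda v_\alpha}.\tag{3}$$

The multiplier $\Lambda$ is the free energy cost of occupying unit volume. It is unique, since $\sum v_\alpha\bar c_\alpha$ decreases strictly from infinity to zero with $\Lambda$. Equation (3) is the Boltzmann closure of Refs. [6–9], written for every cluster; the new results concern its solution.

The excess pressure, $\bar\Pi=-\min\omega$, is

$$\bar\Pi(w,E)=\min_\Lambda\Big[\Lambda+\sum_\alpha c_\alpha\bar G_\alpha e^{q_\alpha w-\Lambda v_\alpha}\Big]-c_{\rm tot},\tag{4}$$

and the minimizer is the same $\Lambda$. Its derivatives are the charge density $\bar\rho=\bar\Pi_w$ and the polarization $\bar{\mathcal P}=\bar\Pi_E$. By incompressibility, $|\bar\rho|\le\rho_s=\max|q|/v$ and $|\bar{\mathcal P}|\le\mathcal P_s=\max|m|/v$.

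For $a,b\in\{q,m,v\}$, let $M_{ab}=\sum_\alpha\bar c_\alpha\langle ab\rangle_\alpha$, where the average is over internal states in the field. Differentiating the constraint gives

$$M_{vv}\,d\Lambda=M_{qv}\,dw+M_{mv}\,dE,\tag{5}$$

and therefore

$$\bar\Pi_{ww}=M_{qq}-\frac{M_{qv}^2}{M_{vv}},\quad
\bar\Pi_{wE}=M_{qm}-\frac{M_{qv}M_{mv}}{M_{vv}},\quad
\bar\Pi_{EE}=M_{mm}-\frac{M_{mv}^2}{M_{vv}}.\tag{6}$$

This matrix is positive semidefinite by the Cauchy–Schwarz inequality, so $\bar\Pi$ is convex. Moreover $\bar\Pi_{ww}>0$, because $q/v$ is not the same for all clusters. Both $\Lambda$ and $\bar\Pi$ are analytic by the implicit function theorem.

Replacing $\bar G$ by $G$ gives the diffuse-layer functions $\Pi$, $\rho$ and $\mathcal P$, which have the same properties. In addition, $\Pi$ is even in $E$ and has its minimum at $\Pi(0,0)=0$.

## III. Results

### A. Bulk

Let $P(\mathbf n)$ be the bulk probability that a cation with no bound anion has $n_i$ molecules of each solvent $i$ in its shell. The coordination number is $n=\sum n_i$, with distribution $P_n$, and the shell volume is $V(\mathbf n)=\sum n_iv_i$.

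If the cation has $F$ independent sites, $P_n$ is binomial. For $0<n<F$ we then have

$$\frac{P_{n-1}P_{n+1}}{P_n^2}=\frac{n(F-n)}{(n+1)(F-n+1)}\ge\frac14 .$$

Hence $P_{n-1}+P_{n+1}\ge P_n$, and so $P_n\le1/2$. Independent sites can never give a sharp coordination number other than $0$ or $F$. Within that description, a sharp shell of four followed by a sharp shell of three can only be obtained by resetting $F$.

The bulk simulations already depart from a binomial. The mean coordination number in EC/EMC is 4.27, with very little weight outside $n=4$ and $5$ [9]. This implies $P_4\approx0.73$ and $P_5/P_4\approx0.37$. A five-site binomial with the same mean would put 16% of cations below $n=4$. The fifth ligand is evidently much more weakly held than the fourth, and we retain this information by leaving $P(\mathbf n)$ arbitrary.

### B. Diffuse EDL

The displacement is $D=\epsilon E+\mathcal P$, where $\epsilon$ contains only the vacuum and electronic permittivity. Gauss's law reads $dD/dz=-\rho$. We define

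$$H(w,D)=\max_E\left[DE-\tfrac12\epsilon E^2-\Pi(w,E)\right],$$

for which $H_D=E$ and $H_w=-\rho$. Then $dH/dz=\rho E-E\rho=0$, and $H$ vanishes in the bulk. Throughout the diffuse layer, therefore,

$$\Pi=DE-\tfrac12\epsilon E^2=\frac{D^2-\mathcal P^2}{2\epsilon},\tag{7}$$

which is the familiar stress balance of a polar electrolyte [14,15].

The function $H$ is even in $D$, increases without bound with $|D|$, and equals $-\Pi(w,0)<0$ at $D=0$, $w\neq0$. So $H=0$ has exactly one root $D=Q(w)$ with the sign of $w$. This is the branch that decays into the bulk, and $Q(w)$ is the charge of a diffuse layer whose inner potential is $w$.

Convexity gives $\Pi\le w\rho+E\mathcal P$, which with Eq. (7) becomes $w\rho\ge\epsilon E^2/2$. It follows that $Q'=\rho/E>0$ for $w\ne0$. Near the origin $H$ is analytic in $w$ and $D^2$, and solving $H=0$ gives $Q^2=(\epsilon+\Pi_{EE})\Pi_{ww}w^2[1+O(w)]$, with the derivatives taken in the bulk. Finally, $Q^2\ge2\epsilon\Pi(w,0)\to\infty$ as $|w|\to\infty$. Thus *$Q$ is analytic, has positive slope everywhere, and takes all real values.*

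### C. Helmholtz Layer

Following Stern [16], we place a uniform layer of thickness $\ell$ in series with the diffuse EDL. Its ionic charge lies on a plane a distance $\theta\ell$ inside the outer boundary, with $0\le\theta<1$. From now on $w$ is the potential of that plane and $E$ is the mean field in the layer, so the outer potential is $w_o=w-\theta\ell E$. The mean displacement and overall neutrality give

$$\epsilon E+\bar{\mathcal P}=\sigma-\theta\ell\bar\rho,\qquad \ell\bar\rho+Q(w_o)=\sigma.\tag{8}$$

These are the stationarity conditions of

$$J=\ell\left[\tfrac12\epsilon E^2+\bar\Pi(w,E)\right]+\int_0^{w_o}Q\,dw'-\sigma\left[w+(1-\theta)\ell E\right].$$

Convex variational methods are standard for size-modified Poisson–Boltzmann theory [17], and they apply here too. The Hessian of $J$ is

$$A=\begin{pmatrix}\ell\bar\Pi_{ww}+Q'&\ell\bar\Pi_{wE}-\theta\ell Q'\\ \ell\bar\Pi_{wE}-\theta\ell Q'&\ell(\epsilon+\bar\Pi_{EE})+\theta^2\ell^2Q'\end{pmatrix}.$$

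Its quadratic form is the sum of a non-negative term from $\bar\Pi$ and $\ell\epsilon\,\delta E^2+Q'\,\delta w_o^2$, so $A$ is positive definite. Also $J\to\infty$ in every direction, since $E^2$ and $\int Q$ grow faster than linearly in $E$ and $w_o$, while $\bar\Pi$ has bounded slope. Therefore *Eq. (8) has exactly one solution for every $\sigma$, and this solution is analytic in $\sigma$.* Neither the Li⁺ content nor an effective dielectric constant has to be supplied. We need three properties of $\Lambda$ along this solution.

**Monotonicity.** Differentiating Eq. (8) gives $A\,(w',E')^T=(1,(1-\theta)\ell)^T$, where primes on $w$, $E$ and $\Lambda$ denote $d/d\sigma$. Suppose that

$$M_{qv}\ge0,\qquad M_{mv}>0,\qquad M_{qm}\le0.\tag{9}$$

Then $\bar\Pi_{wE}\le0$ by Eq. (6), and the off-diagonal entry of $A$ is non-positive. Hence $A^{-1}$ has non-negative entries and a positive diagonal, so $w'>0$ and $E'>0$. Equation (5) then gives $\Lambda'>0$.

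For passive shells $M_{qm}=0$, and $M_{mv}>0$ whenever $E>0$. The remaining condition is $\sum q_\alpha v_\alpha\bar c_\alpha\ge0$, which says that positive clusters outweigh negative ones by charge-weighted volume. It holds automatically if the layer has no anions. Thus, *for passive shells, $\Lambda$ rises strictly with $\sigma$ wherever the layer is cation-dominated and $E>0$.*

The same is true if $\bar\rho$ is prescribed in place of the second of Eqs. (8), as in Ref. [9]. In that case $1/E'=\epsilon+\bar\Pi_{EE}-\bar\Pi_{wE}^2/\bar\Pi_{ww}>0$ and $w'=-E'\bar\Pi_{wE}/\bar\Pi_{ww}\ge0$.

**Growth.** As $\sigma\to\infty$, Eq. (8) gives $E=\sigma/\epsilon+O(1)$ and $Q=\sigma+O(1)$. Let $E_o$ be the diffuse-layer field at the outer boundary, which is also $O(\sigma)$. Equation (7) and the bounds on the slopes of $\Pi$ give

$$\sigma^2/2\epsilon-O(\sigma)\le\Pi(w_o,E_o)\le\rho_sw_o+\mathcal P_sE_o .$$

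So $w_o$, and hence $w$, grows at least as fast as $\sigma^2$. For a cationic cluster, $v_\alpha\bar c_\alpha\le1$ in Eq. (3) requires $\Lambda v_\alpha\ge q_\alpha w-O(\sigma)$. Consequently, with no further assumptions,

$$\Lambda/\sigma\to\infty,\qquad \ln\bar G_\alpha=O(\sigma),\tag{10}$$

the latter for every cluster allowed in the layer.

**Upper bound.** Suppose that the electrode only removes weight, $\bar G_\alpha\le G_\alpha$, and is not overscreened, $0\le\ell\bar\rho\le\sigma$. Then $\bar\Pi\le\Pi$ by Eq. (4). Using convexity, and then Eqs. (7) and (8),

$$\begin{aligned}\bar\Pi(w,E)&\le\bar\Pi(w_o,E_o)+\theta\ell\bar\rho E+\bar{\mathcal P}(E-E_o)\\&\le E_o(Q-\bar{\mathcal P})-\tfrac12\epsilon E_o^2+(\sigma-\epsilon E)E .\end{aligned}$$

Here $E_o\ge0$ and $Q-\bar{\mathcal P}=\epsilon E-(1-\theta)\ell\bar\rho\le\epsilon E$, so the first two terms sum to at most $\epsilon E^2/2$. This leaves $\bar\Pi\le\sigma E-\epsilon E^2/2\le\sigma^2/2\epsilon$, and Eq. (4) gives

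$$\Lambda<\sigma^2/2\epsilon+c_{\rm tot}.\tag{11}$$

### D. Helmholtz Layer Solvation from Bulk Solvation

All cations without a bound anion have the same charge, so $w$ cancels when Eq. (3) is normalized over their shells:

$$\bar P(\mathbf n)=\frac{P(\mathbf n)\,\bar G_{\mathbf n}(E)\,e^{-\Lambda V(\mathbf n)}}{\sum_{\mathbf n'}P(\mathbf n')\,\bar G_{\mathbf n'}(E)\,e^{-\Lambda V(\mathbf n')}}.\tag{12}$$

This has the form of histogram reweighting [18], with $E$ and $\Lambda$ fixed by Eq. (8). Anions, aggregates and the Li⁺ content enter only through those two numbers.

The law extends to cations inside aggregates. In the Cayley-tree distribution, the shells on a given ionic backbone are independent, and each has a distribution that depends only on the number $k$ of anions bound to that cation. If $\bar G_\alpha$ factorizes over the ions, Eq. (3) preserves this independence, and Eq. (12) holds separately for each $k$.

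#### 1. Composition of the shell

Take two shells $\mathbf n$ and $\mathbf n'$ that are allowed in the layer. The logarithmic change in their ratio from the bulk is

$$\Delta(\sigma)=\ln\frac{\bar G_{\mathbf n}(E)}{\bar G_{\mathbf n'}(E)}-\Lambda\,[V(\mathbf n)-V(\mathbf n')].$$

Suppose that $\Delta$ vanishes on some interval of $\sigma$, however short. By analyticity it vanishes for all $\sigma$. Dividing by $\Lambda$ and using Eq. (10) gives $V(\mathbf n)=V(\mathbf n')$. Then $\bar G_{\mathbf n}=\bar G_{\mathbf n'}$ on an interval of $E$, and uniqueness of the Laplace transform gives $\bar\nu_{\mathbf n}=\bar\nu_{\mathbf n'}$. The converse is immediate. Therefore, *two shells keep their bulk ratio over a range of surface charges if and only if they have the same volume and the same dipolar weights in the layer.* The large-$\sigma$ limit is only a device in this argument; the conclusion applies at ordinary charges.

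To compare with Eq. (1), let the bulk shell be multinomial at each $k$ and $n$, with probabilities proportional to $p_{+i}$, as in Ref. [9]. Let $\bar G_{\mathbf n}=g_{k,n}\prod_iB_i(E)^{n_i}$, where $B_i$ is a factor of the form (2) for one bound molecule. Equation (12) is then multinomial at each $k$ and $n$, with probabilities proportional to $p_{+i}B_ie^{-\Lambda v_i}$. These do not depend on $k$ or $n$, so averaging over all cations gives

$$\frac{\bar p_{+x}}{\bar p_{+y}}=\frac{p_{+x}}{p_{+y}}\;\frac{B_x(E)}{B_y(E)}\;e^{\Lambda(v_y-v_x)}.\tag{13}$$

Hence *Eq. (1) holds over a range of charges if and only if $v_x=v_y$ and $B_x\equiv B_y$.* The assumptions of filled shells, no anions and constant Li⁺ content are unnecessary. Equal volumes are essential, since no dipolar effect can exactly offset a size difference. Under the conditions of Eq. (11), the size factor favours the smaller solvent by less than $\exp[|v_y-v_x|(\sigma^2/2\epsilon+c_{\rm tot})]$.

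Equation (13) also suggests why passive shells can be a useful approximation. A bound carbonate points its dipole away from Li⁺. If the cation touches the electrode, take each ligand to move independently over the outer hemisphere, where its dipole opposes the field. With $u_i=\mu_iE>0$,

$$B_i=\frac12\int_0^1e^{-u_is}\,ds=\frac{1-e^{-u_i}}{2u_i}.$$

Since $1-e^{-u}$ increases with $u$ and $(1-e^{-u})/u$ decreases, for $\mu_x>\mu_y$ we have

$$\mu_y/\mu_x<B_x/B_y<1\tag{14}$$

at every positive field. Bound dipoles then alter the composition by a bounded factor, whereas the ratio of free solvents changes exponentially.

For EC ($x$) and EMC ($y$), the liquid molecular volumes are about 0.11 and 0.17 nm³, and Ref. [9] uses dipoles of 5 and 1 D. At $\Lambda v_x=3$, size favours EC by a factor of about five, and Eq. (14) opposes it by up to a factor of five. The nearly constant EC fractions in MD (0.50, 0.52 and 0.45 [9]) may therefore reflect a partial cancellation. Equation (13) shows that such a cancellation cannot persist as $\Lambda$ grows.

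#### 2. Functionality

We now take passive shells and write $a(\mathbf n)=P(\mathbf n)g_{\mathbf n}$, which does not depend on $\sigma$. Without specific surface interactions, $a$ is simply the bulk distribution. Equation (12) becomes $\bar P\propto a\,e^{-\Lambda V}$, and so

$$\frac{d\langle V\rangle}{d\sigma}=-\Lambda'\,{\rm Var}(V).\tag{15}$$

The mean shell volume therefore shrinks with charge under conditions (9). Free solvent gains energy in the field and bound solvent does not, so the two compete for space in the layer.

Plot the points $(V(\mathbf n),\ln a(\mathbf n))$ and draw their upper concave hull. The most probable shell maximizes $\ln a-\Lambda V$, so it is the vertex touched by a supporting line of slope $\Lambda$. It changes when $\Lambda$ crosses the slope of an edge. By Eq. (10), every edge steeper than $\Lambda(0)$ is eventually crossed.

Now consider a shell that lies a depth $\delta>0$ below the hull, with $V=\tau V_1+(1-\tau)V_2$ between adjacent vertices 1 and 2. At any $\Lambda$ its probability is $\bar P=e^{-\delta}\bar P_1^{\tau}\bar P_2^{1-\tau}\le e^{-\delta}(1-\bar P)$, which gives

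$$\bar P\le\frac1{1+e^{\delta}}.\tag{16}$$

Thus *the hull lists the shells that can dominate the Helmholtz layer, in order, and a shell well below it is rare at every surface charge.* Neither statement depends on the electrostatic parameters.

For solvents of equal volume $v$, let $a_n$ be the total weight with coordination number $n$, and let $\gamma_n=\ln(a_n/a_{n-1})$. Suppose that each added ligand is held more weakly than the last, so that $\gamma_n$ decreases with $n$. The most probable coordination number is then $\bar f$ when

$$\gamma_{\bar f+1}<\Lambda v<\gamma_{\bar f}.\tag{17}$$

In this range $\bar P_{\bar f+j}/\bar P_{\bar f}\le e^{-j(\Lambda v-\gamma_{\bar f+1})}$ and $\bar P_{\bar f-j}/\bar P_{\bar f}\le e^{-j(\gamma_{\bar f}-\Lambda v)}$. Summing over $j\ge1$ gives

$$1-\bar P_{\bar f}\le\frac1{e^{\Lambda v-\gamma_{\bar f+1}}-1}+\frac1{e^{\gamma_{\bar f}-\Lambda v}-1}.\tag{18}$$

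If the bulk composition at fixed $n$ is binomial and $g$ depends only on $n$, then $1-\bar P_{\bar f}$ is exactly the total variation distance between Eq. (12) and the filled-shell binomial of Ref. [9] with functionality $\bar f$. Therefore, *the reduced functionality and the filled-shell distribution both follow from the theory, with an error that falls exponentially away from the steps.* No site needs to be blocked for this to happen, although blocking shifts the steps through $g$.

#### 3. Estimate for EC/EMC

For comparison with MD, we adopt the simplifications of Ref. [9]: equal volumes, passive shells, no anions and a prescribed Li⁺ density $\bar c_+$. We set $g=1$ and $\theta=0$. Let $t=e^{-\Lambda v}$, let $c_i^0$ be the bulk density of free solvent $i$, and let $\bar c_s$ be the total solvent density in the layer. Incompressibility and Gauss's law become

$$t\sum_ic_i^0S(\mu_iE)=\bar c_s-\bar c_+\bar n(t),\qquad
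\sigma=\epsilon E+t\sum_ic_i^0\mu_iS'(\mu_iE),\tag{19}$$

where $\bar n(t)$ is the mean of $\bar P_n\propto P_nt^n$. Given $t$, the first equation fixes $E$ and the second gives $\sigma$.

We use 300 K, the dipoles above, and $\bar c_s=7.0$ nm⁻³ ($v\approx0.14$ nm³). Applying the mass action law to Table II of Ref. [9] gives 0.098, 0.086 and 0.115 cations per solvent molecule at the three charges, so we take $\bar c_+=0.7$ nm⁻³. The bulk has 0.6 cations and about 6.7 solvent molecules per nm³. Its reported mole ratio (0.65), association constant ratio (3.85) and coordination number (4.27) then give $c_x^0\approx1.1$ and $c_y^0\approx3.0$ nm⁻³.

The step from four to three ligands occurs at $t=1/K$, where $K=P_4/P_3$ and $\bar n\approx3.5$. Reference [9] indicates only that $K$ is large, so Table I covers a wide range.

| $K$ | $\mu_xE$ | $\sigma^*$ for $\epsilon=\epsilon_0$ | $\sigma^*$ for $\epsilon=2\epsilon_0$ |
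|---|---|---|---|
| $10$ | 6.1 | 0.45 | 0.53 |
| $10^2$ | 8.9 | 0.54 | 0.66 |
| $10^3$ | 11.5 | 0.59 | 0.75 |

*Table I. Surface charge $\sigma^*$ (e nm⁻²) of the step from four to three ligands, evaluated by hand from Eq. (19).*

With $\epsilon=\epsilon_0$, as appropriate for a fixed-charge force field, all three values lie in the interval 0.4–0.6 e nm⁻² where the simulated step occurs. The dependence on $K$ is weak because the free solvent is almost entirely aligned EC. Its saturation polarization, $\mu_x(\bar c_s-3.5\,\bar c_+)\approx0.47$ e nm⁻², sets the scale of $\sigma^*$.

As an example, take $K=100$, $P_5/P_4=0.37$ and $\epsilon=\epsilon_0$. At $\sigma=0.4$ e nm⁻², Eq. (19) gives $t=0.135$, and 89% of cations are four-coordinated. At $\sigma=0.6$ e nm⁻² it gives $t=0.0019$, and 84% are three-coordinated. One bulk distribution thus yields both of the narrow distributions seen in MD.

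This is a consistency check, and it has clear limits. It takes $\bar c_+$ from the interfacial simulations, and a non-zero $\theta$ raises $\sigma^*$ by $0.35\,\theta$ e nm⁻² for $\ell=0.5$ nm. Keeping three ligands at 0.8 e nm⁻² requires $\gamma_3\gtrsim15$, which we have not verified. The example also gives association constant ratios, $3.85\,S(\mu_yE)/S(\mu_xE)$, of 0.19 and 0.003 at the two charges. The MD values are 0.13 and 0.11, so the second is badly underestimated.

### E. Additional Electrolytes

Equation (13) holds for each pair in a mixture of any number of solvents. With a third solvent $z$, such as fluoroethylene carbonate, and passive shells with equal $B_i$, both $\Lambda$ and the normalization can be eliminated:

$$(v_y-v_z)\ln\frac{\bar p_{+x}}{p_{+x}}+(v_z-v_x)\ln\frac{\bar p_{+y}}{p_{+y}}+(v_x-v_y)\ln\frac{\bar p_{+z}}{p_{+z}}=0.$$

This conservation law survives unequal volumes and contains no electrostatic parameter.

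Equation (12) also covers chelating solvents. Let $x$ occupy one site, as 1,3-dioxolane (DOL) does, and let $y$ bridge any two sites, as 1,2-dimethoxyethane (DME) can. Let $r$ be the weight of one $y$ relative to two $x$ on a given pair of sites. Filled shells with four and three sites have partition functions $1+6r+3r^2$ and $1+3r$. The fractions of sites held by $y$ are

$$\eta_4=\frac{3r(1+r)}{1+6r+3r^2},\qquad\eta_3=\frac{2r}{1+3r},$$

and their difference is

$$\eta_4-\eta_3=\frac{r(1+3r^2)}{(1+3r)(1+6r+3r^2)}>0 .$$

Losing a site therefore depletes the chelating solvent at fixed $r$. For passive shells, compression changes $r$ to $re^{\Lambda(2v_x-v_y)}$. The liquid volumes of DOL and DME are about 0.116 and 0.173 nm³, so compression favours DME, although it is the larger molecule. Both effects break Eq. (1), and both would remain if the two molecules had equal volumes. They offer an explanation for the deviations reported for DOL/DME at large charge [9], but we have not compared them with those data quantitatively.

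## IV. Discussion

Overall, the two main findings of Ref. [9] are limiting cases of Eq. (12). The bulk composition is preserved precisely when the solvents have equal volumes and equal bound-state weights. The functionality falls because free solvent, aligned by the field, raises the cost of space until the most weakly held ligand is released. For passive shells without specific surface terms, the bulk cluster distribution, the molecular volumes and dipoles, and the constants $\epsilon$, $\ell$ and $\theta$ determine the interfacial shells at every charge. Where surface terms matter, they enter through weights $g$ that do not change with charge.

The derivations are exact within the lattice model, but the model is local and mixes clusters ideally. It omits gels, layering, and shells that straddle the boundary of the layer. The last omission may be important. With full liquid volumes, Eq. (13) predicts eventual EC enrichment of the shell, which the simulations do not show up to 0.8 e nm⁻². Uniqueness can also be lost in models with additional couplings, such as a composition-dependent Stern capacitance [19].

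Looking forward, the theory can be tested directly. For passive shells, the logarithm of the ratio of shell populations at two surface charges must be linear in shell volume, whatever the surface weights. Biased sampling of under-coordinated Li⁺ in the bulk would supply $\gamma_4$ and $\gamma_3$, and so fix the remaining unknowns in the estimate above. If these tests succeed, the hull would give a short, ordered list of shells on which to compute reduction potentials for SEI formation.

## References

1. K. Xu, Chem. Rev. **114**, 11503 (2014).
2. M. McEldrew, Z. A. H. Goodwin, S. Bi, M. Z. Bazant and A. A. Kornyshev, J. Chem. Phys. **152**, 234506 (2020).
3. Z. A. H. Goodwin, M. McEldrew, B. Kozinsky and M. Z. Bazant, PRX Energy **2**, 013007 (2023).
4. H. Zhao, H. Lin, C. Kelly and V. Viswanathan, arXiv:2609.05671 (2026).
5. Q. Wu, M. T. McDowell and Y. Qi, J. Am. Chem. Soc. **145**, 2473 (2023).
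6. Z. A. H. Goodwin, M. McEldrew, J. P. de Souza, M. Z. Bazant and A. A. Kornyshev, J. Chem. Phys. **157**, 094106 (2022).
7. D. M. Markiewitz *et al.*, Faraday Discuss. **253**, 365 (2024).
8. D. M. Markiewitz *et al.*, ACS Appl. Mater. Interfaces **17**, 29515 (2025).
9. Z. A. H. Goodwin, D. M. Markiewitz, Q. Wu, Y. Qi and M. Z. Bazant, ACS Appl. Energy Mater. **8**, 8376 (2025); arXiv:2503.03616.
10. D. M. Markiewitz *et al.*, arXiv:2602.23875 (2026).
11. Z. A. H. Goodwin, arXiv:2602.24205 (2026).
12. W. Dreyer, C. Guhlke and R. Müller, Phys. Chem. Chem. Phys. **15**, 7075 (2013).
13. C. Schwetlick, M. Schammer, A. Latz and B. Horstmann, Electrochim. Acta **540**, 147204 (2025).
14. A. Abrashkin, D. Andelman and H. Orland, Phys. Rev. Lett. **99**, 077801 (2007).
15. S. L. Carnie and D. Y. C. Chan, J. Chem. Phys. **74**, 1293 (1981).
16. O. Stern, Z. Elektrochem. **30**, 508 (1924).
17. B. Li, Nonlinearity **22**, 811 (2009); S. Zhou, Z. Wang and B. Li, Phys. Rev. E **84**, 021901 (2011).
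18. A. M. Ferrenberg and R. H. Swendsen, Phys. Rev. Lett. **61**, 2635 (1988).
19. Y. Uematsu, arXiv:2608.03189 (2026).
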